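\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of the Hamiltonicity threshold\\ in Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\maketitle

\begin{abstract}
An Achlioptas process builds a graph on $n$ vertices in rounds: $K=K(n)$ random
missing edges are offered, and an online algorithm keeps one of them. By results
of Krivelevich, Lubetzky and Sudakov and of Anastos, the best algorithm needs
$(1+o(1))\big(n+\frac{n\log n}{2K}\big)$ rounds to obtain a Hamilton cycle.

We give a short, self-contained proof of this, which treats the sub-logarithmic,
logarithmic and super-logarithmic values of $K$ together. A coupling removes $K$
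from the problem, and what remains is handled by two union bounds and P\'osa's
rotations.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{random graph process} of Erd\H{o}s and R\'enyi, the edges of the
complete graph $K_n$ arrive one by one in a random order. Ajtai, Koml\'os and
Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol} showed that a Hamilton cycle
typically appears as soon as the minimum degree reaches two, which takes
$(1+o(1))\frac12 n\log n$ edges. The cycle uses only $n$ of these, and most of the
time is spent waiting for the last few vertices.

The \emph{Achlioptas process} lets an algorithm shorten this wait. It starts from
the empty graph on $n$ vertices. Each round offers a uniformly random set of $K$
edges missing from the current graph (all of them, if fewer than $K$ are left), and
the algorithm must add one of the offered edges without seeing later rounds. The
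model was first studied in connection with the giant component \cite{BF01}.

For Hamiltonicity there are two evident costs. The algorithm must add $n$ edges, and
it must see about $\frac12 n\log n$ edges, which takes $\frac{1}{2K}n\log n$ rounds.
Krivelevich, Lubetzky and Sudakov \cite{KLS} proved that the second cost is the
asymptotic answer for $K=o(\log n)$, and that the first is the answer for
$K=\omega(\log n)$. For all $K\to\infty$ they placed the answer between
$(1+o(1))(1+\frac{\log n}{2K})n$ and $(1+o(1))(3+\frac{\log n}{K})n$. Their three
upper bounds come from three different algorithms, one of which relies on the
Hamiltonicity of the random $3$-out graph \cite{BF09}. Anastos \cite{Ana} later
showed that the sum of the two costs is always the right answer. We prove the result
in this sharp form, which contains Theorems 1.1, 1.2 and 1.3 of \cite{KLS}.

\begin{theorem}\label{thm-main}
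Let $K=K(n)\geq1$ be arbitrary, and put $\tau=n+\frac{n\log n}{2K}$. In the
Achlioptas process with $K$ edges per round:
\begin{enumerate}
\item[(i)] some online algorithm \whp\ creates a Hamilton cycle within
$\big(1+O((\log n)^{-1/8})\big)\tau$ rounds;
\item[(ii)] for every fixed $\epsilon>0$ and every online algorithm, the graph after
$\lfloor(1-\epsilon)\tau\rfloor$ rounds \whp\ has a vertex of degree less than two,
and so is not Hamiltonian.
\end{enumerate}
\end{theorem}

Our contribution is the proof, and the closest earlier one is that of \cite{Ana}.
We keep its plan: set aside a small absorbing graph, cover most other vertices by
paths, and lead the loose ends into the absorbing graph by two-step detours. We
simplify it in three ways.
\begin{itemize}
\item In \cite{Ana} the phases are analyzed round by round, with case distinctions
on $K$, and the range $K=\omega(\log n)$ is quoted from \cite{KLS}. Here $K$ is
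eliminated at the start, by a reduction to a version of the budget model of Frieze,
Krivelevich and Michaeli \cite{FKM}.
\item The absorbing graph in \cite{Ana} is the strong $4$-core of a sparse random
graph, whose robust Hamiltonicity is taken as a black box from \cite{Ana2}. We need
only a graph in which any two large sets are joined by an edge. Nor do we need
connectivity or path extensions, since we rotate Hamilton paths of $K_n$ and count
the edges they still lack.
\item Our paths start inside the absorbing graph and are oriented away from it, so
the detours cannot close a cycle. This dispenses with the bound on path lengths, the
preliminary matching phase and the reservation of whole paths in \cite{Ana}.
\end{itemize}
The greedy growth of paths, the removal of a largest non-expanding set, and the idea
of the lower bound are all found in \cite{KLS}. Rotations are due to P\'osa
\cite{Posa}. Rotations that preserve prescribed edges appear in \cite{AF,AK}, and
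rotations of linear forests in \cite{DMMPS}. Everything we use is proved below,
except for the inequalities of Markov and Chebyshev.

Section \ref{sec:reduction} gives the reduction. Sections \ref{sec:upper} and
\ref{sec:lower} prove the upper and lower bounds, and Section \ref{sec:conclusion}
has some closing remarks.

Logarithms are natural, $n$ is assumed to be large, and $N=\binom n2$. We write \whp\
for ``with probability tending to $1$ as $n\to\infty$''. A \emph{linear forest} is a
graph whose components are paths, possibly single vertices.

\section{Reduction: one edge at a time}\label{sec:reduction}

Consider the following game. At each \emph{step} a player, Builder, is shown a
uniformly random edge of $K_n$, independent of all earlier ones, and decides at once
whether to \emph{buy} it. His graph consists of the edges he has bought.

We relate this game to the Achlioptas process by generating each offer as follows.
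Let $M$ be the set of missing edges. Draw a \emph{block} of $K$ independent uniform
edges of $K_n$. Take the distinct edges of the block that lie in $M$, and complete
them to a set of size $\min(K,|M|)$ by uniformly chosen further edges of $M$, called
\emph{fillers}. The law of this set is invariant under all permutations of $M$, so it
is a correctly distributed offer. An algorithm that sees only the offer can sample
the block from its conditional law. We may therefore assume that it sees the block
too. (Its random choices can be fixed afterwards, by averaging.)

\begin{lemma}\label{lem-reduction}
Suppose that Builder can \whp\ obtain a given increasing graph property within $t$
steps and $b$ purchases. Then, for every $K$, some algorithm for the Achlioptas
process \whp\ obtains it within $b+t/K$ rounds.
\end{lemma}

\begin{proof}
In each round, show Builder the edges of the block in order, stopping as soon as he
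buys one. If he buys an edge that is missing from our graph, then it is on offer and
we add it. In all other cases we add an arbitrary offered edge. Thus our graph always
contains his.

Whether an entry of a block is shown is decided before looking at it, so Builder sees
independent uniform edges. Every round either contains a purchase or advances his
game by $K$ steps. Hence his last purchase is made by round $b+t/K$.
\end{proof}

\section{Upper bound: constructing a Hamilton cycle}\label{sec:upper}

Throughout this section, let
\[
h=\lfloor(\log n)^{1/8}\rfloor,\qquad r=\lfloor n/h\rfloor,\qquad
k=\lfloor n/h^3\rfloor .
\]
By Lemma \ref{lem-reduction}, part (i) of Theorem \ref{thm-main} follows from the
next statement.

\begin{theorem}\label{thm-builder}
Builder can \whp\ obtain a Hamiltonian graph within $(1+O(1/h))\frac12n\log n$ steps
and $(1+O(1/h))n$ purchases.
\end{theorem}

We write $G$ for Builder's current graph. His strategy has five phases. If one of
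them fails, which will have probability $o(1)$, he gives up.
\begin{enumerate}
\item Build an expander on a set $S$ of at most $9r$ vertices.

Cost: $500r$ purchases.
\item Grow $k$ paths out of $S$, covering all but $k$ of the other vertices.

Cost: at most $n$ purchases.
\item Give $2h^2$ private neighbors on the paths to each vertex outside $S$ that still
has degree less than two.

Cost: at most $4kh^2$ purchases and $(1+O(1/h))\frac12n\log n$ steps.
\item Use these neighbors to reroute the paths, so that they cover every vertex
outside $S$ and have all their ends in $S$.

Cost: at most $4k$ purchases and $O(n\log n/h)$ steps.
\item Complete the paths to a Hamilton cycle by rotations.

Cost: at most $9r$ purchases.
\end{enumerate}
The purchases add up to $n+O(n/h)$. At every step of Phases 1, 2 and 5 there will be
at least $k^2$ edges that Builder is willing to buy, so the expected wait for a
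purchase is at most $N/k^2$. These three phases make at most $2n$ purchases, so their
expected total length is $O(nh^6)$. By Markov's inequality they \whp\ take at most
$nh^7\leq n\log n/h$ steps. To prove Theorem \ref{thm-builder}, it remains to carry
out the phases at the stated costs.

\subsection{Phase 1: building an expander}

Fix disjoint vertex sets $W_0$ and $L_0$ of sizes $7r$ and $2r$, and let
$S_0=W_0\cup L_0$. Builder buys the first $500r$ edges shown inside $S_0$, counted
with repetition. Note that $\binom{9r}{2}\geq k^2$.

\begin{lemma}\label{lem-expander}
There are \whp\ sets $W\subseteq W_0$ and $L\subseteq L_0$, with $|L|\geq r$, such
that $S=W\cup L$ has the following property in $G$:
\begin{equation}\label{eq-expansion}
\text{every $X\subseteq S$ with $1\leq|X|\leq r$ has more than $2|X|$ neighbors in
$W\setminus X$.}
\end{equation}
\end{lemma}

\begin{proof}
The purchased edges are independent and uniform inside $S_0$. So the probability that
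some two disjoint $r$-subsets of $S_0$ have no edge between them is at most
\[
3^{9r}\Big(1-r^2\big/\tbinom{9r}{2}\Big)^{500r}\leq e^{10r}e^{-1000r/81}=o(1).
\]
Assume that there are no such subsets.

For $X\subseteq S_0$, let $\Gamma(X)$ be the set of neighbors of $X$ in
$W_0\setminus X$. Choose a largest set $B\subseteq S_0$ with $|B|\leq2r$ and
$|\Gamma(B)|\leq2|B|$; the empty set qualifies. At least $7r-6r=r$ vertices of $W_0$
lie outside $B\cup\Gamma(B)$, and none of them has a neighbor in $B$. Hence $|B|<r$.

Put $W=W_0\setminus B$ and $L=L_0\setminus B$. If $X\subseteq S$ and $1\leq|X|\leq r$,
then $|\Gamma(B\cup X)|>2|B|+2|X|$ by the choice of $B$. Thus
$\Gamma(B\cup X)\setminus\Gamma(B)$ has more than $2|X|$ elements, and each is a
neighbor of $X$ in $W\setminus X$.
\end{proof}

Property \eqref{eq-expansion} persists as edges are added. From now on the vertices of
$B$ are treated like any others outside $S$.

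\subsection{Phase 2: growing paths out of the expander}

Choose $k$ vertices of $L$, called \emph{roots}, and regard each as a directed path
with one vertex. While more than $k$ vertices outside $S$ are uncovered, Builder buys
any edge joining the last vertex of a path to one of them, and extends that path. At
least $k^2$ edges are acceptable at each step.

Let $F$ be the spanning directed graph formed by the arcs of the resulting paths. Let
$T$ be the set of vertices $x$ that have a successor $x^+$ in $F$. The successors are
distinct and lie outside $S$, and $|T|=n-|S|-k$. Let $Z$ be the set of vertices
outside $S$ of degree less than two in $F$. Each of them is either uncovered or last
on its path, so $|Z|\leq2k$ and $Z\cap T=\emptyset$.

\subsection{Phase 3: collecting private neighbors}

We would like to join the vertices of $Z$ to $L$, but $L$ is too small for all of them
to see such an edge in time. Each therefore first recruits many substitutes, who will
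wait in parallel. One lemma covers both the recruiting and the waiting.

\begin{lemma}\label{lem-stars}
Let $A_1,\ldots,A_m,Y$ be disjoint vertex sets with $|A_i|=a\geq1$ for all $i$. Let
$1\leq d\leq2h^2$, and suppose that $u=|Y|-md$ is positive. Then within
\[
t=\Big\lceil\Big(1+\frac3h\Big)\frac{N\log n}{au}\Big\rceil
\]
steps Builder can \whp\ buy $d$ edges between each $A_i$ and $Y$, so that these $md$
edges have distinct ends in $Y$. He buys nothing else.
\end{lemma}

\begin{proof}
Builder buys any edge between a set $A_i$ that has received fewer than $d$ edges and a
vertex of $Y$ that he has not yet used. At least $u$ vertices of $Y$ are always
unused. So, while $A_i$ is short of edges, each step gives it one with conditional
probability at least $p=au/N$. The probability that it is still short after $t$ steps
is therefore at most
\begin{align*}
\P\big(\Bin(t,p)<d\big)&\leq h^d\,\E\big[h^{-\Bin(t,p)}\big]
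\leq h^d e^{-(1-1/h)pt}\\
&\leq\exp\big(2h^2\log h-(1+1/h)\log n\big)=o(1/n),
\end{align*}
where we used $h\geq3$ and $(\log n)/h\geq h^7$. Now sum over the $m\leq n$ sets.
\end{proof}

Apply the lemma to the singletons $\{v\}$, $v\in Z$, with $Y=T$ and $d=2h^2$. Here
$a=1$ and $u\geq n-9r-k-4kh^2\geq(1-14/h)n$, so this takes $(1+O(1/h))\frac12n\log n$
steps. Every $v\in Z$ now has $2h^2$ \emph{private} neighbors in $T$, none of them
assigned to another vertex of $Z$.

\subsection{Phase 4: rerouting the paths}

Split the private neighbors of each $v\in Z$ into two equal halves, and let $A_{v,1}$
and $A_{v,2}$ be the corresponding sets of successors. These are at most $4k$ disjoint
sets of size $h^2$, all outside $S$. Apply Lemma \ref{lem-stars} to them, with $d=1$
and with $Y$ the set of non-root vertices of $L$. Now $a=h^2$ and
$u\geq r-5k=(1-o(1))n/h$, so this takes $O(n\log n/h)$ steps.

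As a result, each $v\in Z$ has two \emph{detours}. A detour for $v$ is a pair $(x,y)$,
with $x\in T$ and $y$ a non-root vertex of $L$, such that $xv$ and $yx^+$ are edges of
$G$. Over all the detours, the vertices $x$ are distinct and so are the vertices $y$.

\begin{lemma}\label{lem-forest}
The graph $G$ contains a spanning linear forest $F^*$ in which every vertex outside
$S$ has degree two and every vertex of $W$ has degree zero.
\end{lemma}

\begin{proof}
For each $v\in Z$ take $2-\deg_F(v)$ of its detours $(x,y)$, and for each of these
\[
\text{replace the arc $x\to x^+$ by the two arcs $x\to v$ and $y\to x^+$.}
\]
Call the result $F^*$. A replacement raises the degrees of $v$ and $y$ by one and
leaves all other degrees unchanged (also when $x^+=v$). So the degrees in $F^*$ are two
outside $S$, at most one in $L$, and zero in $W$.

All out-degrees in $F^*$ are at most one, so any cycle in it would be directed. Every
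new arc either enters $Z$, which no arc leaves, or leaves $L$, which no arc enters.
Hence no new arc lies on a cycle. Since $F$ has no cycle, neither does $F^*$. Finally,
forget the directions.
\end{proof}

\subsection{Phase 5: closing the cycle by rotations}

Let $f(G)$ be the least number of edges outside $G$ in a Hamilton cycle of $K_n$ that
contains $F^*$. Every component of $F^*$ meets $S$, so stringing the components
together shows that $f(G)\leq|S|\leq9r$. If $f(G)=0$, then $G$ is Hamiltonian. Call an
edge $e$ of $K_n$ a \emph{booster} if $f(G+e)<f(G)$.

\begin{lemma}\label{lem-boosters}
If $G\supseteq F^*$ satisfies \eqref{eq-expansion} and $f(G)>0$, then there are at
least $r^2/2$ boosters.
\end{lemma}

\begin{proof}
Call a Hamilton path of $K_n$ \emph{good} if it contains $F^*$ and has fewer than
$f(G)$ edges outside $G$. A good path exists: take a cycle attaining $f(G)$ and delete
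one of its edges outside $G$. The two ends of a good path form a booster. They lie in
$S$, because all other vertices have degree two in $F^*$.

Suppose that $v_1v_2\ldots v_n$ is good, $v_i\in W$ and $v_iv_n\in G$. The
\emph{rotation} at $v_i$ gives the path $v_1\ldots v_iv_nv_{n-1}\ldots v_{i+1}$. (For
$i=n-1$ this is the same path.) It is again good: the added edge is in $G$, and the
deleted edge $v_iv_{i+1}$ is not in $F^*$, since $F^*$ has no edge at $W$.

Fix a good path $P$. Let $R\subseteq S$ be the set of last vertices of the paths
obtainable from $P$ by zero or more rotations. We claim that
\begin{equation}\label{eq-posa}
\text{if $w\in W\setminus R$ has a $G$-neighbor in $R$, then it has a $P$-neighbor in
$R$.}
\end{equation}
Suppose that $w$ is a counterexample, and let $Q$ be an obtainable path ending at a
$G$-neighbor of $w$. Every edge deleted in a rotation has an end in $R$, so $Q$ contains
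all the edges of $P$ at $w$. The paths $P$ and $Q$ have the same first vertex, and $w$
is last in neither. So $w$ has the same degree in both, and hence the same neighbors.
Rotating $Q$ at $w$ puts one of these neighbors in $R$, a contradiction.

By \eqref{eq-posa}, the set $R$ has at most $2|R|$ neighbors in $W\setminus R$, so
\eqref{eq-expansion} forces $|R|>r$. For each $z\in R$, reverse a good path ending at
$z$ and apply the same argument to it. This gives more than $r$ boosters at $z$. Each
booster is counted at most twice, and the lemma follows.
\end{proof}

As long as $f(G)>0$, Builder buys any booster he is shown. At least $r^2/2\geq k^2$
edges are acceptable at each step, and after at most $9r$ purchases $G$ is Hamiltonian.
This proves Theorem \ref{thm-builder}, and with it part (i) of Theorem \ref{thm-main}.

\section{Lower bound: vertices of small degree}\label{sec:lower}

We now prove part (ii) of Theorem \ref{thm-main}. Fix $0<\epsilon<1/2$ and an
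algorithm, and generate the offers from blocks and fillers as in Section
\ref{sec:reduction}. After $\lfloor(1-\epsilon)n\rfloor$ rounds the degrees sum to at
most $2(1-\epsilon)n$, so the set $U$ of vertices of degree less than two has size at
least $\epsilon n$. Condition on these rounds, and put
\[
s=\Big\lfloor(1-\epsilon)\frac{n\log n}{2K}\Big\rfloor .
\]
We show that \whp\ some vertex of $U$ lies on no edge offered in the next $s$ rounds.
This suffices, since $\lfloor(1-\epsilon)n\rfloor+s\geq(1-2\epsilon)\tau$ and
$\epsilon$ is arbitrary. We may assume that $s\geq1$, so that $K\leq n\log n$.

Let $I$ be the number of vertices of $U$ missed by all $sK$ entries of the next $s$
blocks. A uniform edge misses a given vertex with probability $1-2/n$, so
\[
\E I=|U|(1-2/n)^{sK}\geq(1-o(1))\,\epsilon n^{\epsilon}.
\]
It misses two given vertices with probability
$\frac{(n-2)(n-3)}{n(n-1)}\leq(1-2/n)^2$. Hence the variance of $I$ is at most $\E I$,
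and Chebyshev's inequality gives $I\geq\epsilon n^\epsilon/2$ \whp.

Each filler replaces an entry of a block that is already in the graph or repeats an
earlier entry of that block. The graph has $O(n\log n)$ edges during these rounds and
$K\leq n\log n$, so each entry is replaced with probability $O(\log n/n)$. The expected
number of fillers is thus $O(\log^2n)$, and \whp\ they touch fewer than $\log^3n$
vertices. So \whp\ some vertex counted by $I$ is missed by the fillers as well. This
completes the proof of Theorem \ref{thm-main}.

\section{Concluding remarks and open problems}\label{sec:conclusion}

\noindent\textbf{1.} Lemma \ref{lem-reduction} applies to any increasing property. For
example, Lichev \cite{Lic} proved that for fixed $d\geq2$, when the edges of $K_n$ are
shown in a random order, Builder can \whp\ obtain a spanning $d$-connected graph in
$(1+o(1))\frac12n\log n$ steps with $(1+o(1))dn/2$ purchases. In our game he can follow
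this strategy by ignoring repeated edges, which \whp\ wastes $o(n)$ steps. So
$(1+o(1))\big(\frac{dn}{2}+\frac{n\log n}{2K}\big)$ rounds suffice for
$d$-connectivity, for every $K$. The argument of Section \ref{sec:lower}, started after
$\lfloor(1-\epsilon)dn/2\rfloor$ rounds, gives a matching lower bound.

\medskip
\noindent\textbf{2.} The relative error $O((\log n)^{-1/8})$ in Theorem \ref{thm-main}
is smaller than the $O(1/\log\log n)$ of \cite{Ana}, but we have not optimized it. It
would be interesting to find the true second-order term, already for $K=2$.

\end{document}
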